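\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Periodic quotients of compact groups]{The Burnside problem for abstract quotients of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a normal subgroup, not necessarily closed, of a compact group $G$. We show that if $G/N$ is periodic, then it is locally finite. The periodic groups that occur as $G/N$ with $G/G^0$ topologically finitely generated are exactly those having a divisible abelian subgroup of finite index.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Hausdorff group with identity component $G^0$. In this paper a \emph{quotient} of $G$ is any group of the form $G/N$, where $N$ is a normal subgroup of the underlying abstract group. When $N$ is not closed, $G/N$ may look very different from a compact group. For instance, $\widehat{\mathbb Z}/\mathbb Z$ is a rational vector space of dimension $2^{\aleph_0}$, so every divisible abelian group of cardinality at most $2^{\aleph_0}$ is a quotient of the procyclic group $\widehat{\mathbb Z}$.

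The general Burnside problem asks whether a periodic group must be locally finite. Golod \cite{Gol} showed that the answer is negative, even for subgroups of pro-$p$ groups. For compact groups the answer is positive, by a theorem of Zelmanov \cite{Zel} which builds on work of Wilson \cite{Wil}. A recent preprint of Peng and Yang \cite{PY} proves, further, that periodic compact groups have finite exponent. These results describe a periodic quotient $G/N$ when $N$ is closed. They give no information when $N$ is dense.

The main results on arbitrary quotients are due to Nikolov and Segal. It follows from \cite{NS1} that a quotient of finite exponent of a topologically finitely generated profinite group is finite. In \cite{NS2} they proved that every finitely generated quotient of a compact group is finite. This leaves the Burnside problem for quotients undecided, since a finitely generated subgroup of a quotient need not itself be a quotient of a compact group. We have not found that problem treated in the literature, and our purpose is to settle it.

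\begin{theorem}\label{main}
Every periodic quotient of a compact group is locally finite.
\end{theorem}

A topologically finitely generated periodic compact group is finite. The analogous statement for quotients is false, since $\widehat{\mathbb Z}$ maps onto $\mathbb Q/\mathbb Z$. We determine exactly what can happen.

\begin{theorem}\label{fg}
Let $Q$ be a periodic group.
\begin{itemize}
\item[(i)] $Q$ is a quotient of a compact group $G$ with $G/G^0$ topologically finitely generated if and only if $Q$ has a divisible abelian subgroup of finite index.
\item[(ii)] $Q$ is a quotient of a topologically finitely generated profinite group if and only if, in addition, $|Q|\leq 2^{\aleph_0}$.
\end{itemize}
\end{theorem}

Theorem \ref{main} has the following consequence for locally compact groups.

\begin{corollary}\label{lc}
Let $N$ be a normal subgroup of a locally compact group, and let $\overline N$ be its closure. If $\overline N/N$ is periodic, then it is locally finite.
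\end{corollary}

Here local compactness cannot be replaced by complete metrizability. Indeed, let $B$ be an infinite finitely generated group of finite exponent \cite{Ad}. The restricted direct power of $B$ is dense and normal in the Polish group $B^{\mathbb N}$, and the corresponding quotient is periodic and contains a copy of $B$.

Theorem \ref{fg} and the result of \cite{PY} might suggest that every periodic quotient of a compact group is an extension of a divisible abelian group by a group of finite exponent. Proposition \ref{example} shows that this is false. We leave open whether a periodic quotient without quasicyclic subgroups must have finite exponent.

Our proof follows the general strategy of \cite{NS2}, which reduces questions about normal subgroups to the abelian and the semisimple sections of the group. Like that paper, it depends on the classification of finite simple groups. The additional point is that, for a dense normal subgroup, periodicity has to be used on only finitely many well-chosen elements. The results that we quote are collected in Section 2. Section 3 treats products of simple groups, and Section 4 contains the proof of Theorem \ref{fg}. Theorem \ref{main}, its corollary and the example are in Section 5.

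\section{Preliminaries}

All topological groups are Hausdorff. Subgroups are not assumed closed, and homomorphisms are not assumed continuous, unless we say so. A subset $Y$ \emph{generates} a profinite group $G$ modulo a closed normal subgroup $K$ if $G=K\overline{\langle Y\rangle}$. For profinite groups, ``generates'' and ``finitely generated'' always have this topological meaning, and $G'$ denotes the closed commutator subgroup.

\begin{theorem}[\cite{Wil,Zel}]\label{zel}
A finitely generated periodic profinite group is finite.
\end{theorem}

A finite group $A$ is almost simple if $S\leq A\leq \mathrm{Aut}(S)$ for a nonabelian simple group $S$. Following \cite{NS2}, for a profinite group $G$ we write $G_0$ for the intersection of all open normal subgroups $M$ such that $G/M$ is almost simple. In particular, $G_0=G$ if $G$ is soluble. We need two theorems of Nikolov and Segal.

\begin{theorem}[\cite{NS2}, Theorem 1.5]\label{conj}
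Let $G$ be a finitely generated profinite group, and let $K\leq G_0$ be a closed normal subgroup of $G$. Suppose that a finite set $Y$ generates $G$ modulo $K$ and also generates $G$ modulo $G'$. Then $G$ is generated by finitely many conjugates of elements of $Y$.
\end{theorem}

\begin{theorem}[\cite{NS2}, Theorem 1.6]\label{comm}
Let $G$ be a profinite group generated by a finite set $Y=Y^{-1}$. Then every element of $G'$ is a finite product of commutators $[g,y]$ with $g\in G$ and $y\in Y$.
\end{theorem}

It will be convenient to say that a subgroup $N$ \emph{spans $G$ modulo $K$} if some finite subset of $N$ generates $G$ modulo $K$. This is stronger than the density of $NK$ in $G$. For example, $\bigoplus_p\mathbb Z_p$ is dense in $\widehat{\mathbb Z}$ but contains no finite generating set.

\begin{lemma}\label{span}
Let $N$ be a dense subgroup of a finitely generated profinite group $G$, and let $K\leq L$ be closed normal subgroups of $G$. Suppose that $N$ spans $G$ modulo $L$. If either $L/K$ is finite or $L\leq NK$, then $N$ spans $G$ modulo $K$.
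\end{lemma}

\begin{proof}
Choose a finite set $Y\subseteq N$ generating $G$ modulo $L$, and put $H=K\overline{\langle Y\rangle}$. If $L/K$ is finite, then $H$ is open. Since $N$ is dense, it contains a transversal for $H$ in $G$, and we add this transversal to $Y$.

Now let $L\leq NK$, and let $g_1,\dots,g_d$ generate $G$. We have $G=LH=NH$, so $g_i=n_ih_i$ with $n_i\in N$ and $h_i\in H$. Then $Y\cup\{n_1,\dots,n_d\}$ generates $G$ modulo $K$.
\end{proof}

The next lemma is standard (compare \cite{NS2}).

\begin{lemma}\label{top}
A finitely generated profinite group $G$ has a closed normal subgroup $T\geq G_0$ such that $G/T$ is soluble and $T/G_0$ is a Cartesian product of nonabelian finite simple groups, with only finitely many factors of each order.
\end{lemma}

\begin{proof}
Let $T/G_0$ be the third term of the closed derived series of $G/G_0$. The outer automorphism group of a finite simple group is soluble of derived length at most three. Hence the image of $T$ in each almost simple group $G/M$ is the socle of $G/M$. Thus $T/G_0$ is a closed subdirect product of these socles, and so it is isomorphic to the Cartesian product of a subfamily of them. Finally, $G$ has only finitely many open subgroups of each index, so only finitely many of the socles have any given order.
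\end{proof}

We also use three facts about nonabelian finite simple groups $S$.

\begin{theorem}\label{simple}
\begin{itemize}
\item[(i)] \textup{(Larsen \cite{La})} For a fixed $m\geq1$ and all sufficiently large $S$, the set of $m$th powers in $S$ has at least $|S|^{9/10}$ elements.
\item[(ii)] \textup{(Fulman and Guralnick \cite{FG})} The group $S$ has at most $|S|^{1/2}$ conjugacy classes.
\item[(iii)] \textup{(Liebeck and Shalev \cite{LS})} There is an absolute constant $k$ such that $C^k=S$ for every conjugacy class $C$ of $S$ with $|C|\geq|S|^{1/3}$.
\end{itemize}
\end{theorem}

In each case the cited result is stronger than the statement given here.

\section{On semisimple groups}

A Cartesian product of finite simple groups may have many dense normal subgroups. We construct a single element such that a normal subgroup containing any nontrivial power of it must contain the product of all sufficiently large factors.

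\begin{lemma}\label{product}
Let $P=\prod_{i\in I}S_i$ be a Cartesian product of nonabelian finite simple groups. There is an element $g\in P$ with the following property. For each $n\geq1$ there exists $c$ such that every normal subgroup of $P$ containing $g^n$ contains
$$P_c=\prod_{|S_i|>c}S_i.$$
\end{lemma}

\begin{proof}
Call an element of a finite simple group $S$ \emph{large} if it has at least $|S|^{1/3}$ conjugates. Fix $m\geq1$. The set of $m!$th powers in $S$ is a union of conjugacy classes. By parts (i) and (ii) of Theorem \ref{simple}, if $|S|$ is sufficiently large, one of these classes has at least $|S|^{2/5}$ elements. Thus $S$ has an element whose $m!$th power is large.

For $i\in I$ let $m_i$ be the greatest positive integer $m\leq|S_i|$ such that $S_i$ has an element whose $m!$th power is large, and let $g_i$ be such an element. If there is no such integer, put $m_i=0$ and $g_i=1$. Set $g=(g_i)_{i\in I}$.

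Let $n\geq1$. By the first paragraph there exists $c$ such that $m_i\geq n$ whenever $|S_i|>c$. For these $i$ the large element $g_i^{m_i!}$ is a power of $g_i^n$. Its centralizer therefore contains that of $g_i^n$, and so $g_i^n$ is large as well.

Write $P=P_c\times R$, where $R$ is the product of the remaining factors, and let $r$ be the component of $g^n$ in $R$. Apply Theorem \ref{simple}(iii) in each coordinate of $P_c$. It shows that for every $x\in P_c$ the element $xr^k$ is a product of $k$ conjugates of $g^n$ by elements of $P_c$. Hence a normal subgroup containing $g^n$ contains the whole coset $P_cr^k$, and consequently it contains $P_c$.
\end{proof}

Next we deal with connected groups. The use of subgroups of type $SU(2)$ to control normal subgroups is familiar from \cite{NS2}.

\begin{lemma}\label{connected}
Every periodic quotient of a compact connected group is abelian.
\end{lemma}

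\begin{proof}
We first show that a Cartesian power $X$ of $SU(2)$ has no nontrivial periodic quotient. Let $L$ be a normal subgroup with $X/L$ periodic. Every proper normal subgroup of $SU(2)$ lies in $\{\pm1\}$, and $SU(2)$ has elements of infinite order. Therefore $L$ contains the diagonal copy of $SU(2)$. Every element of $SU(2)$ is a product of two matrices of trace zero, and all such matrices are conjugate. Thus each element of $X$ is a product of two conjugates of an element of the diagonal, and $L=X$.

Now let $S=\prod_i S_i$, where each $S_i$ is a simply connected compact Lie group with simple Lie algebra. Fix a maximal torus $T_i$ of $S_i$ and a system of simple roots. To each simple root corresponds a homomorphism $SU(2)\to S_i$, and $T_i$ is the product of the images of the diagonal circle under these homomorphisms. The images of $SU(2)$ attached to two distinct non-adjacent simple roots commute. Since the Dynkin diagram is a tree, its vertices can be divided into two sets, each consisting of pairwise non-adjacent vertices. It follows that $T_i\subseteq A_iB_i$, where $A_i$ and $B_i$ are images of finite direct powers of $SU(2)$.

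By the first paragraph, a homomorphism from $S$ to a periodic group is trivial on $\prod A_i$ and on $\prod B_i$. It is therefore trivial on $\prod T_i$. Every element of $S$ is conjugate to an element of $\prod T_i$, so the homomorphism is trivial.

Finally, the commutator subgroup of a compact connected group is closed and is an image of such a product $S$ (see \cite[Chapter 9]{HM}). The lemma follows.
\end{proof}

\section{On finitely generated groups}

The following proposition is the main step in the proof of Theorem \ref{fg}.

\begin{proposition}\label{test}
Let $G$ be a profinite group generated by $g_1,\dots,g_d$. There exists $g_0\in G$ with the following property. If $N$ is a dense normal subgroup of $G$ and the images of $g_0,g_1,\dots,g_d$ in $G/N$ have finite order, then $N$ contains a finite generating set of $G$, and $G/N$ is a divisible abelian group.
\end{proposition}

\begin{proof}
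Let $T$ be as in Lemma \ref{top}, and put $P=T/G_0$. Choose $g_0\in T$ whose image in $P$ is the element provided by Lemma \ref{product}. Let $N$ be as in the statement, and choose $n\geq1$ such that $g_i^n\in N$ for $i=0,1,\dots,d$.

We begin with the abelianization. The elements $g_1^n,\dots,g_d^n$ generate an open subgroup of $G/G'$. Since $N$ is dense, it meets every coset of the preimage of this subgroup. Hence there is a finite set $Y_1\subseteq N$ generating $G$ modulo $G'$.

The group $G/T$ is soluble, so $(G/T)_0=G/T$. Apply Theorem \ref{conj} to $G/T$, taking for $K$ the whole group. It shows that finitely many conjugates of elements of $Y_1$ generate $G$ modulo $T$. These conjugates belong to $N$. Thus $N$ spans $G$ modulo $T$.

The image of $N\cap T$ in $P$ is a normal subgroup containing the image of $g_0^n$. By Lemma \ref{product} it contains $P_c$ for some $c$. Write $P_c=L/G_0$. Then $L\leq NG_0$, and $L$ is a closed normal subgroup of $G$, since $P_c$ is invariant under all continuous automorphisms of $P$. Moreover $T/L$ is finite, because $P$ has only finitely many factors of order at most $c$. Two applications of Lemma \ref{span} show that $N$ spans $G$ modulo $L$, and then modulo $G_0$.

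Let $Y_2\subseteq N$ be a finite set generating $G$ modulo $G_0$. Theorem \ref{conj} applies to $Y_1\cup Y_2$ with $K=G_0$. As $N$ is normal, we conclude that $G$ is generated by a finite set $Y\subseteq N$, and we may take $Y=Y^{-1}$. All commutators $[g,y]$ with $g\in G$ and $y\in Y$ lie in $N$. Theorem \ref{comm} now gives $G'\leq N$.

It remains to prove divisibility. For each $m\geq1$ the $m$th powers form an open subgroup of the finitely generated abelian profinite group $G/G'$. Its product with the dense subgroup $N/G'$ is $G/G'$. Therefore every element of $G/N$ is an $m$th power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
Let $Q=G/N$ be periodic, where $G$ is compact and $G/G^0$ is finitely generated. By Lemma \ref{connected} the commutator subgroup of $G^0$, which is closed, lies in $N$. After factoring it out we may assume that $A=G^0$ is abelian.

Let $U$ be the closure of $NA$. The group $G/U$ is a finitely generated periodic profinite group, so it is finite by Theorem \ref{zel}. Hence $U/A$ is a finitely generated profinite group, and $NA/A$ is a dense normal subgroup of it with periodic quotient. By Proposition \ref{test} the group $U/NA$ is divisible abelian, and there is a finite set $Y=Y^{-1}\subseteq N$ such that $U=A\overline{\langle Y\rangle}$.

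For $y\in Y$ the set $[A,y]=\{a^{-1}a^y\mid a\in A\}$ is a closed subgroup of $A\cap N$. So is
$$K=\prod_{y\in Y}[A,y].$$
The subgroup $K$ is normalized by $A$ and by $Y$, and hence by $U$. Both $A$ and $Y$ centralize $A/K$. By continuity $U$ centralizes $A/K$, and therefore $[A,U]\leq N$.

Put $D=U/N$ and $Z=NA/N$. We have shown that $Z$ is central in $D$ and that $D/Z$ is a divisible periodic abelian group. Commutation thus defines a bimultiplicative map $D/Z\times D/Z\to Z$. Let $x,y\in D$, let $m$ be the order of $y$, and choose $u\in D$ with $x\in u^mZ$. Then
$$[x,y]=[u,y]^m=[u,y^m]=1.$$
So $D$ is abelian. The compact connected abelian group $A$ is divisible. Hence both $Z$ and $D/Z$ are divisible, and so is $D$. Since $D$ has finite index in $Q$, the condition in (i) is necessary. The additional condition in (ii) is necessary because a finitely generated profinite group has cardinality at most $2^{\aleph_0}$.

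Conversely, let $Q$ be a periodic group with a divisible abelian subgroup $D$ of finite index. As $D$ has no proper subgroups of finite index, it is normal in $Q$. The group $Q$ is locally finite, so $Q=DB$ for some finite subgroup $B$.

A sufficiently large Cartesian power $C$ of the circle group has a rational vector space of dimension at least $|D|$ as a direct summand. Hence there is an epimorphism $\theta\colon C\to D$. If $|D|\leq2^{\aleph_0}$, we can take $C=\widehat{\mathbb Z}$ instead. The map
$$(c_b)_{b\in B}\longmapsto\prod_{b\in B}\theta(c_b)^b$$
is a $B$-equivariant epimorphism from the base group of the regular wreath product $G=C\wr B$ onto $D$. Together with the inclusion of $B$ in $Q$, it defines an epimorphism $G\to Q$. For the first choice of $C$ the group $G$ is compact and $G/G^0$ is finite. For the second, $G$ is a finitely generated profinite group. This completes the proof.
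\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be an epimorphism from a compact group $G$ onto a periodic group $Q$, and let $x_1,\dots,x_d\in G$. Denote by $H$ the smallest closed subgroup containing $G^0$ and $x_1,\dots,x_d$. Then $H^0=G^0$, and $H/H^0$ is finitely generated. By Theorem \ref{fg} the periodic group $\varphi(H)$ has an abelian subgroup of finite index, so it is locally finite. In particular, $\langle\varphi(x_1),\dots,\varphi(x_d)\rangle$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lc}]
Put $G=\overline N$. By the Gleason--Yamabe theorem \cite{MZ}, $G$ has an open subgroup $H$ with a compact normal subgroup $K$ such that $H/K$ is a connected Lie group. Since $N$ is dense, $G=NH$, so $G/N$ is a quotient of $H$. The image of $K$ in $G/N$ is locally finite by Theorem \ref{main}. The class of locally finite groups is closed under extensions. It therefore suffices to show that a periodic quotient of a connected Lie group $L$ is locally finite.

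The group $L$ has a soluble normal subgroup $R$ such that $L/R$ is a direct product of finitely many connected centreless simple Lie groups. Each of these is simple as an abstract group and has elements of infinite order. Hence $L/R$ has no nontrivial periodic quotient. A periodic quotient of $L$ is thus an image of $R$, and periodic soluble groups are locally finite.
\end{proof}

We finish with the example promised in the introduction.

\begin{proposition}\label{example}
There is a metabelian profinite group with a periodic quotient $Q$ such that $Q/D$ has infinite exponent for every abelian normal subgroup $D$ of $Q$.
\end{proposition}

\begin{proof}
Fix distinct primes $p$ and $q$. Let $\mu\cong\mathbb Q_p/\mathbb Z_p$ be the group of roots of unity of $p$-power order in an algebraic closure of $\mathbb F_q$. Put $F=\mathbb F_q(\mu)$ and $Q=F\rtimes\mu$, where $\mu$ acts on the additive group of $F$ by multiplication. The group $Q$ is periodic, and $F$ is a self-centralizing minimal normal subgroup. Hence $F$ is the only nontrivial abelian normal subgroup of $Q$, and $Q/F$ has infinite exponent. We must realize $Q$ as a quotient.

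Let $A=\mathbb Z_p^{\mathbb N}$. The submodule of finitely supported sequences maps onto $\mu$. Since $\mu$ is an injective $\mathbb Z_p$-module, this map extends to a $\mathbb Z_p$-linear epimorphism $\psi\colon A\to\mu$. Let $X$ be the set of continuous homomorphisms from $A$ to the discrete group $\mu$. The $\mathbb Z_p$-span of a finite subset of $A$ is closed, and $\psi$ is continuous on it. By Pontryagin duality this restriction of $\psi$ extends to a member of $X$. Thus the sets
$$X_a=\{\chi\in X\mid\chi(a)=\psi(a)\},\qquad a\in A,$$
have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $X$ containing all of them.

For $\chi\in X$ let $F_\chi$ be the finite field $\mathbb F_q(\chi(A))$, on which $A$ acts through $\chi$. Put $M=\prod_\chi F_\chi$. Then $G=M\rtimes A$ is a metabelian profinite group. Let $\pi\colon M\to E$ be the natural map onto the ultraproduct $E$ of the fields $F_\chi$ with respect to $\mathcal U$. Every element of $F$ belongs to $F_\chi$ for $\mathcal U$-almost all $\chi$, so $F$ embeds diagonally in $E$. By the choice of $\mathcal U$, each $a\in A$ acts on $E$ as multiplication by $\psi(a)$. Choose an $F$-linear surjection $\lambda\colon E\to F$. Then $(m,a)\mapsto(\lambda\pi(m),\psi(a))$ is an epimorphism from $G$ onto $Q$.
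\end{proof}

\end{document}
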